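# Han's general formula for quantum multiple access channels: inclusion–exclusion over chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Han expressed the ε-capacity region of an arbitrary classical multiple access channel (MAC) through the probability of a union of information-spectrum events. For quantum channels these events do not commute. We show that the union is correctly replaced by an inclusion–exclusion sum over *chains* of sets of senders, each term being the probability of a sequential measurement. This gives a general formula for every 0 ≤ ε < 1 and any number of senders, for classical-quantum and entanglement-assisted MACs. We also obtain a one-shot union bound with coefficient one, the exact multivariate Gaussian limit of the random-coding error, and Gallager's random-coding bound for classical-quantum MACs.

## 1. Introduction

**Previous results.** The classical general formula is due to Han [9]. Kubo and Nagaoka [12] treated classical-quantum (cq) MACs with two senders. For ε = 0 they expressed the capacity region by three spectral inf-mutual information rates. For ε > 0 their only expression uses a Neyman–Pearson test against a sum of three noncommuting alternatives. They ask whether the two descriptions at ε = 0 agree for each fixed input, and whether a direct proof exists [12, Remark 9].

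Their work uses Sen's simultaneous decoder [16], which turns binary tests of error ε into a code of error O(√ε). Wilde [18] recently sharpened this tilting method for any number of senders, including entanglement assistance. His bounds retain a perturbation term, and he lists error exponents and second-order rates as future directions [18, §11.2]. For one sender, Gallager's bound was proved by Cheng and Liu [3]. General simultaneous smoothing is not available as a tool, because Collins [5] has disproved it.

**What is new.** For any fixed number of senders we prove the following.

1. A dimension-free one-shot formula for the optimal error of random coding, and a union bound with coefficient one (Theorem 1).
2. A formula of Han's type for every ε, with or without entanglement assistance. The two descriptions in [12] agree for each fixed input, and the proof does not use Sen's theorem (Theorem 2).
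3. The exact second-order limit of the random-coding error (Theorem 3). This gives a quantum counterpart of the Gaussian inner bound of Tan and Kosut [17].
4. An error bound linear in the binary testing errors, and the cq version of Gallager's MAC bound [7] (Theorem 4).

The constant in Theorem 1 comes from a compactness argument and is not explicit. Theorems 3 and 4 concern random coding; we claim no matching converse over all codes for them.

## 2. Setting and results

All quantum systems are finite-dimensional and logarithms are natural. Logarithms and powers of positive semidefinite operators are zero on the kernel. A *test* is an operator $0\le\Lambda\le1$. We write $\{X\le Y\}$ for the projection onto the nonnegative spectral subspace of $Y-X$, and $\{X>Y\}$ for its complement.

Let $A=A_1\cdots A_k$, let $\pi_i$ be a faithful state on $A_i$, and let $\rho\ge0$ act on $AB$. For $S\subseteq[k]$, let $\operatorname{Tr}_S$ be the partial trace over $A_S=\bigotimes_{i\in S}A_i$, and put
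$$\pi_S=\bigotimes_{i\in S}\pi_i,\qquad \tau_S=\pi_S\otimes\operatorname{Tr}_S\rho .$$
For rate vectors and message sizes put
$$r_S=\sum_{i\in S}r_i,\qquad M_S=\prod_{i\in S}M_i,\qquad N_S=\prod_{i\in S}(M_i-1).$$
Sums over $S$ run over nonempty subsets unless stated otherwise.

### Random coding

Take $M_i$ copies of each $A_i$ and one copy of $B$. For $m\in\prod_i[M_i]$ and an operator $X$ on $AB$, let $X^m$ be $X$ on $A_{1,m_1}\cdots A_{k,m_k}B$, tensored with $\pi_i$ on every other copy of $A_i$. Define
$$\operatorname{err}(\rho,M)=\min_{\text{POVM }Y}\frac1{M_{[k]}}\sum_m\operatorname{Tr}\rho^m(1-Y_m).$$
For $r\in\mathbb R_+^k$, let $P_e(r)$ be this quantity with $M_i=\lceil e^{r_i}\rceil$. Thus $N_S\le e^{r_S}\le M_S$. The function $P_e$ is nondecreasing, since a receiver can append copies of $\pi_i$ and randomly permute the registers of sender $i$.

This covers two models. In both, $A_i$ is restricted to the support of $\pi_i$.

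* **cq-MAC** $x=(x_1,\dots,x_k)\mapsto W_x$. An *input* is a product distribution $p=\prod p_i$. Set $\pi_i=p_i$ and $\rho=\sum_xp(x)|x\rangle\langle x|\otimes W_x$. Then $\operatorname{err}$ is the expected minimum average error of independent random codebooks.
* **Entanglement-assisted MAC** $\mathcal N:A_1'\cdots A_k'\to B$. Each sender shares an arbitrary state with the receiver, independently of the other senders. An *input* is a tuple of possibly mixed states $\varphi_i$ on $A_iA_i'$. Set $\pi_i=\operatorname{Tr}_{A_i'}\varphi_i$ and $\rho=\mathcal N(\bigotimes\varphi_i)$. Then $\operatorname{err}$ is the optimal error of position-based coding [1, 15].

### The chain formula

Let $\rho=\sum_\lambda\lambda E_\lambda$ be the spectral decomposition of a state. On this state, measure the observable $\rho$ and then the observable $\tau_S$, with outcomes $\lambda$ and $\mu$. The random variable $\imath_S=\log(\lambda/\mu)$ is the Nussbaum–Szkoła information density [14].

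For a chain $c=\{S_1\subsetneq\dots\subsetneq S_l\}$ of nonempty sets, define
$$q_c(r)=\sum_{\lambda>0}\lambda\,\big\|\{\lambda\le e^{r_{S_l}}\tau_{S_l}\}\cdots\{\lambda\le e^{r_{S_1}}\tau_{S_1}\}E_\lambda\big\|_2^2 .$$
This is the probability that, after $\lambda$ is measured, the successive binary measurements "is $\imath_{S_j}\le r_{S_j}$?" all answer yes. Put
$$J(r)=\sum_{c\ne\emptyset}(-1)^{|c|-1}q_c(r).$$
For two senders, $J=q_1+q_2+q_{12}-q_{1\subset12}-q_{2\subset12}$. For a classical channel, $J$ is the inclusion–exclusion expansion of Han's probability $\Pr[\exists S:\imath_S\le r_S]$ with only the chains retained.

**Theorem 1 (one shot).** For every $k$ and $\delta>0$ there is $C=C(k,\delta)$ with the following property. For all states $\rho,\pi_i$ and all $r\in\mathbb R_+^k$, with $a=C\log(2+r_{[k]})$,
$$|P_e(r)-J(r)|\le\delta+C\sum_S\Pr\big[|\imath_S-r_S|\le a\big],\tag{1}$$
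$$P_e(r)\le\delta+\sum_S\Pr[\imath_S\le r_S+a].\tag{2}$$

At block length $n$ and fixed rates, $a=O(\log n)$, however fast the dimensions grow.

### The general formula

Fix an arbitrary sequence of channels in either model. As in [12], $\mathcal C(\varepsilon)$ is the set of $R\in\mathbb R_+^k$ for which there are codes with $\liminf\frac1n\log M_{i,n}\ge R_i$ and with average error of limit superior at most $\varepsilon$.

A sequence of inputs gives states $\rho_n$ and functions $J_n$. Define
$$\mathbf J(R)=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \frac1\delta\int_{1-\delta}^1J_n(n\theta R)\,d\theta .$$
In this definition, a sender with $R_i=0$ is omitted and $A_i$ is counted as part of $B$. The average removes the effect of spectral mass sitting exactly at a threshold.

We also recall the regions of [12], written for $k$ senders. For sequences $\sigma=(\sigma_{S,n})$ of states on $A_{S^c}B$, let
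$$\mathcal Q_\varepsilon(\sigma)=\mathbb R_+^k\cap\operatorname{Cl}\Big\{R\in\mathbb R^k:\limsup_n\operatorname{Tr}\rho_n\Big\{\rho_n\le\sum_Se^{nR_S}\pi_{S,n}\otimes\sigma_{S,n}\Big\}\le\varepsilon\Big\}.$$
Let $\sigma^W$ denote the choice $\sigma_{S,n}=\operatorname{Tr}_S\rho_n$. Let $\underline I_S=\sup\{t:\operatorname{Tr}\rho_n\{\rho_n\le e^{nt}\tau_{S,n}\}\to0\}$.

**Theorem 2 (general formula).** In both models the limit defining $\mathbf J$ exists, and for every $k$ and $0\le\varepsilon<1$,
$$\mathcal C(\varepsilon)=\bigcup_{\text{input sequences}}\{R\in\mathbb R_+^k:\mathbf J(R)\le\varepsilon\}.$$
For each fixed input sequence,
$$\{R\in\mathbb R_+^k:\mathbf J(R)\le\varepsilon\}=\mathcal Q_\varepsilon(\sigma^W)=\bigcap_\sigma\mathcal Q_\varepsilon(\sigma).$$
For $\varepsilon=0$ this set equals $\{R\in\mathbb R_+^k:R_S\le\underline I_S\text{ for all }S\ne\emptyset\}$.

### Second order and error exponents

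For a state $\rho$, set
$$\ell_S=\log\rho-\log\pi_S-\log\operatorname{Tr}_S\rho,\qquad I_S=\operatorname{Tr}\rho\,\ell_S,\qquad V_{ST}=\operatorname{Re}\operatorname{Tr}\rho(\ell_S-I_S)(\ell_T-I_T).$$
In both channel models, $I_S=I(A_S:B|A_{S^c})$. Let $(Z_S)$ be a centered Gaussian vector with covariance $V$.

**Theorem 3 (second order).** Let $R\in\mathbb R_+^k$ satisfy $R_S\le I_S$ for all $S$. Let $\mathcal T$ be the family of nonempty $S$ with equality, and assume $V_{SS}>0$ for $S\in\mathcal T$. If $r_n=nR+\sqrt n\,L+o(\sqrt n)\in\mathbb R_+^k$, then for $\rho^{\otimes n}$ and $\pi_i^{\otimes n}$,
$$\lim_{n\to\infty}P_e(r_n)=\Pr[\,Z_S\le L_S\text{ for some }S\in\mathcal T\,].$$

**Theorem 4 (explicit bounds).**

(i) For every $\rho\ge0$ and arbitrary, separately chosen tests $\Lambda_S$,
$$\operatorname{err}(\rho,M)\le3\sum_S2^{|S|}\big(\operatorname{Tr}\rho(1-\Lambda_S)+N_S\operatorname{Tr}\tau_S\Lambda_S\big).$$

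(ii) For every cq-MAC and product input distribution,
$$\operatorname{err}(\rho,M)\le1440\sum_S2^{|S|}\min_{0\le s\le1}M_S^{\,s}e^{-E_S(s)},$$
where $E_S(s)=-\log\mathbb E_{x_{S^c}}\operatorname{Tr}\big(\mathbb E_{x_S}W_x^{1/(1+s)}\big)^{1+s}$.

The function $E_S$ is additive under tensor products. So for memoryless cq-MACs, (ii) gives Gallager's exponent $\min_S\max_{0\le s\le 1}(E_S(s)-sR_S)$.

## 3. Tools

### Decoders and tests

**Lemma 5.** (a) For every POVM $Y$ there is a test $\Lambda$ on $AB$ with $\operatorname{Tr}\Lambda X=M_{[k]}^{-1}\sum_m\operatorname{Tr}Y_mX^m$ for all $X$. It satisfies $\operatorname{Tr}\Lambda(\pi_S\otimes\sigma)\le(\operatorname{Tr}\sigma)/M_S$ for all $\sigma\ge0$.

(b) For every test $\Lambda$ and $0<\gamma\le1$,
$$\operatorname{err}(\rho,M)\le(1+\gamma)\operatorname{Tr}\rho(1-\Lambda)+\frac4\gamma\sum_SN_S\operatorname{Tr}\tau_S\Lambda .$$

*Proof.* (a) The right side is a linear functional of $X$ that lies between $0$ and $\operatorname{Tr}X$ for $X\ge0$. The bound holds because $(\pi_S\otimes\sigma)^m$ does not depend on $m_S$.

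(b) Let $\Lambda_m$ be $\Lambda$ acting on the registers selected by $m$, and let $Y$ be the square-root measurement of these operators. The Hayashi–Nagaoka inequality [10, Lemma 2] states that
$$1-Y_m\le(1+\gamma)(1-\Lambda_m)+(2+\gamma+\gamma^{-1})\sum_{m'\ne m}\Lambda_{m'} .$$
There are $N_S$ tuples $m'$ that differ from $m$ exactly on $S$, and for them $\operatorname{Tr}\rho^m\Lambda_{m'}=\operatorname{Tr}\tau_S\Lambda$. ∎

### A family of norms

Regard operators on $AB$ as vectors, with $\langle u,w\rangle=\operatorname{Tr}u^*w$. For every $S\subseteq[k]$ define
$$|u|_S^2=\inf\{\operatorname{Tr}\sigma:\ \sigma>0,\ uu^*\le\pi_S\otimes\sigma\},\qquad |u|_S^*=\sup_{|w|_S\le1}|\langle w,u\rangle| .$$
These are norms, because $u\mapsto uu^*$ is operator convex. We have $|u|_\emptyset=|u|_\emptyset^*=\|u\|_2$, and $|u|_T\le|u|_S$ for $T\subseteq S$.

The next inequality takes the place of strong subadditivity.

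**Lemma 6.** For all $u,w,S,T$,
$$|\langle u,w\rangle|^2\le|u|_S\,|w|_T\,|u|^*_{S\cup T}\,|w|^*_{S\cap T}.$$

*Proof.* Write $X=A_{S\setminus T}$, $Y=A_{T\setminus S}$ and $D=A_{(S\cup T)^c}B$. Suppose $uu^*\le\pi_S\otimes\sigma_{YD}$ and $ww^*\le\pi_T\otimes\alpha_{XD}$, with $\sigma,\alpha>0$. Put $\beta=\pi_{S\setminus T}\otimes\operatorname{Tr}_Y\sigma$ and $K_z=\beta^z\alpha^{-z}$, both acting on $XD$. The entire function $f(z)=\langle u,K_zw\rangle$ is bounded on vertical strips.

If $\operatorname{Re}z=\frac12$, then $K_z\alpha K_z^*=\beta$. Hence $|K_zw|_{S\cup T}^2\le\operatorname{Tr}\sigma$, and $|f(z)|\le|u|^*_{S\cup T}\sqrt{\operatorname{Tr}\sigma}$.

If $\operatorname{Re}z=-\frac12$, then
$$|K_z^*u|^2_{S\cap T}\le\operatorname{Tr}K_z^*(\pi_{S\setminus T}\otimes\sigma)K_z=\operatorname{Tr}K_z^*\beta K_z=\operatorname{Tr}\alpha .$$
Hence $|f(z)|\le|w|^*_{S\cap T}\sqrt{\operatorname{Tr}\alpha}$.

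Apply the three-lines theorem at $z=0$ and minimize over $\sigma$ and $\alpha$. ∎

### Spectral cutoffs

Let $\mathcal F$ be the space of functions $f(h)=\int e^{ith}d\nu(t)$, with $\nu$ a finite complex measure. Let $\|f\|_{\mathcal F}$ be the total variation of $\nu$; this norm is translation invariant. We use three standard facts:

* $\mathcal F$ contains the constants and the Sobolev space $H^1(\mathbb R)$.
* $\|f*g\|_{\mathcal F}\le\|f\|_{L^2}\|g\|_{L^2}$.
* $\|1/\cosh(h/2)\|_{\mathcal F}=1$, since this function is positive definite.

Let $\chi(h)$ equal $1$ for $h\le0$, $1-h$ on $[0,1]$, and $0$ for $h\ge1$.

Fix $S\neq\emptyset$, an operator $\sigma\ge0$ on $A_{S^c}B$, and an operator $\eta\ge0$ on $AB$. Define a self-adjoint map $H$ and a quantity $d$ by
$$Hu=u\log\eta-(\log\pi_S+\log\sigma)u,\qquad d(u)=\inf\{b\ge 0:\operatorname{Tr}_Suu^*\le b^2\sigma,\ u^*u\le b^2\eta\}.\tag{3}$$
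The function $d$ is a norm on the subspace where it is finite.

**Lemma 7.** (a) For $f\in\mathcal F$, the map $f(H)$ has norm at most $\|f\|_{\mathcal F}$ with respect to $d$, and with respect to $|\cdot|_T$ and $|\cdot|_T^*$ for every $T\subseteq S$.

(b) There is an absolute constant $C_0$ such that, for all real $r$ and all $u$ with $d(u)<\infty$,
$$|\chi(H-r)u|_S\le C_0e^{r/2}d(u)\sqrt{\operatorname{Tr}\sigma},\qquad |u-\chi(H-r)u|_S^*\le C_0e^{-r/2}d(u)\sqrt{\operatorname{Tr}\eta}.$$

*Proof.* (a) The map $e^{itH}u=(\pi_S^{-it}\otimes e^{-it\log\sigma})\,u\,e^{it\log\eta}$ preserves each of these norms. Integrate against $\nu$.

(b) Let $d(u)\le1$. Then $u\eta^{-1/2}$ is a contraction and $e^{-H/2}u=(\pi_S\otimes\sigma)^{1/2}u\eta^{-1/2}$. Hence $|e^{-H/2}u|_S\le\sqrt{\operatorname{Tr}\sigma}$.

If $ww^*\le\pi_S\otimes\xi$, write $w=(\pi_S\otimes\xi)^{1/2}K$ with $K$ a contraction. Then
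$$|\langle w,e^{H/2}u\rangle|=|\operatorname{Tr}K^*\xi^{1/2}\sigma^{-1/2}u\eta^{1/2}|\le\|K\eta^{1/2}\|_2\,\|\xi^{1/2}\sigma^{-1/2}u\|_2\le\sqrt{\operatorname{Tr}\eta\,\operatorname{Tr}\xi}.$$
Hence $|e^{H/2}u|_S^*\le\sqrt{\operatorname{Tr}\eta}$.

The functions $g_1(h)=e^{h/2}\chi(h)$ and $g_2(h)=e^{-h/2}(1-\chi(h))$ lie in $H^1(\mathbb R)$. Apply the two estimates to $g_1(H-r)u$ and $g_2(H-r)u$ respectively, using (a) to bound their $d$-norms. ∎

Write $H_S$ for the map (3) with $(\sigma,\eta)=(\operatorname{Tr}_S\rho,\rho)$. When $\rho$ is a state, the spectral distribution of $H_S$ in the vector $\sqrt\rho$ is the law of $\imath_S$. The supports of $\tau_S$ contain that of $\rho$ and increase with $S$. Therefore
$$q_c(r)=\big\|1_{(-\infty,r_{S_l}]}(H_{S_l})\cdots1_{(-\infty,r_{S_1}]}(H_{S_1})\sqrt\rho\,\big\|_2^2 .\tag{4}$$

## 4. The linear bound: proof of Theorem 4(i)

We split a Gram matrix by error pattern and treat each pattern separately. This is a decoding analogue of the telescoping method for decoupling and convex splitting [2, 6].

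Let $(\lambda_i,e_i)$ and $(\mu_j,f_j)$ be eigensystems of $\rho$ and $\tau_S$. Consider the harmonic-mean quantity (compare [4])
$$\epsilon_S(\rho)=\Big\langle\sqrt\rho,\frac{N_S}{N_S+e^{H_S}}\sqrt\rho\Big\rangle=\sum_{i,j}\frac{\lambda_iN_S\mu_j}{\lambda_i+N_S\mu_j}|\langle e_i,f_j\rangle|^2,$$
where $0/0=0$. For every test $\Lambda$ and $0\le s\le1$,
$$\epsilon_S\le\operatorname{Tr}\rho(1-\Lambda)+N_S\operatorname{Tr}\tau_S\Lambda,\qquad \epsilon_S\le M_S^{\,s}\operatorname{Tr}\rho^{1-s}\tau_S^s.\tag{5}$$
The first bound follows from $\frac{\alpha\beta}{\alpha+\beta}|x+y|^2\le\alpha|x|^2+\beta|y|^2$, with $x=\langle e_i,(1-\Lambda)f_j\rangle$ and $y=\langle e_i,\Lambda f_j\rangle$. The second follows from $\frac{\alpha\beta}{\alpha+\beta}\le\alpha^{1-s}\beta^s$. So it suffices to prove the following.

**Proposition 8.** For every $\rho\ge0$, $\ \operatorname{err}(\rho,M)\le3\sum_S2^{|S|}\epsilon_S(\rho)$.

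No normalization and no condition on the marginals of $\rho$ is assumed. We will need this generality in Section 6.

*Proof.* Let $u^{[m]}$ be $u$ on the registers selected by $m$, tensored with $\pi_i^{1/2}$ on the others. Let $\Gamma(u,w)$ be the block matrix with $(m,m')$ block $M_{[k]}^{-1}(u^{[m]})^*w^{[m']}$. Let $\Gamma_S$ keep only the blocks where $m$ and $m'$ differ exactly on $S$. Put $v=\sqrt\rho$, $G=\Gamma(v,v)$ and $D=\Gamma_\emptyset(v,v)$.

*Step 1: a decoder.* The row matrix $V=M_{[k]}^{-1/2}(v^{[m]})_m$ satisfies $V^*V=G$, so there is an isometry $\Omega$ with $\Omega V=\sqrt G$. For any unitary $U$, apply $U\Omega$ and measure the block index. The error is the squared Hilbert–Schmidt norm of the off-diagonal blocks of $U\sqrt G$. Hence $\operatorname{err}\le\|U\sqrt G-\sqrt D\|_2^2$.

Suppose that $G=D+\sqrt DZ+Z^*\sqrt D+N$ for some block matrices $Z$ and $N$. Put $G'=(\sqrt D+Z)^*(\sqrt D+Z)$, and choose $U$ with $U\sqrt{G'}=\sqrt D+Z$. Then $G-G'=N-Z^*Z$. The Powers–Størmer inequality $\|\sqrt G-\sqrt{G'}\|_2^2\le\|G-G'\|_1$ gives
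$$\operatorname{err}\le2\|G-G'\|_1+2\|Z\|_2^2\le2\|N\|_1+4\|Z\|_2^2.\tag{6}$$

*Step 2: one error pattern.* If $N_S=0$ then $\Gamma_S=0$. Otherwise put
$$\Delta=N_Se^{-H_S},\quad g=(1+\Delta)^{-1}v,\quad b=v-g,\quad y=\Delta^{1/2}g,\quad w=\tfrac12(v+b).$$
Then $\|b\|_2^2+\|y\|_2^2=\epsilon_S$, and
$$\Gamma_S(v,v)=\Gamma_S(g,w)+\Gamma_S(g,w)^*+\Gamma_S(b,b).$$

If $\mathcal P_i$ is the pinching in the index $m_i$, then $\Gamma_S=\prod_{i\in S}(1-\mathcal P_i)\prod_{i\notin S}\mathcal P_i\,\Gamma$. Since $\Gamma(b,b)\ge0$ has trace $\|b\|_2^2$, we get $\|\Gamma_S(b,b)\|_1\le2^{|S|}\epsilon_S$.

Write $g=Kv$ with $K=g\rho^{-1/2}$, and let $K_m$ be $K$ acting on the registers selected by $m$. Then $\Gamma_S(g,w)=\sqrt DZ_S$, where $Z_S$ has blocks $M_{[k]}^{-1/2}K_m^*w^{[m']}$ on pattern $S$ and is zero elsewhere. Taking the marginal of $(ww^*)^{m'}$ on the registers selected by $m$ gives
$$\|Z_S\|_2^2=N_S\operatorname{Tr}KK^*(\pi_S\otimes\operatorname{Tr}_Sww^*).$$

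Let $\sigma=\operatorname{Tr}_S\rho$. We have $y=\sqrt{N_S}\,\tau_S^{1/2}K$, and the range of $K$ lies in the support of $\tau_S$. Hence, for $\xi\ge0$,
$$N_S\operatorname{Tr}KK^*(\pi_S\otimes\xi)=\|\xi^{1/2}\sigma^{-1/2}y\|_2^2 .$$
For $\xi=\sigma$ this equals $\|y\|_2^2$. For general $\xi$ it is at most $\frac14\operatorname{Tr}\xi$. Indeed, $y=[2\cosh\frac12(H_S-\log N_S)]^{-1}v$, so $d(y)\le\frac12$ by Lemma 7(a). Since $ww^*\le\frac12(vv^*+bb^*)$,
$$\|Z_S\|_2^2\le\tfrac12\|y\|_2^2+\tfrac18\|b\|_2^2\le\tfrac12\epsilon_S .$$

*Step 3: summation.* Apply (6) with $Z=\sum_SZ_S$ and with $N$ the sum of the terms $\Gamma_S(b,b)$, each with its own $b$. The $Z_S$ occupy disjoint blocks, so $\operatorname{err}\le\sum_S(2^{|S|+1}+2)\epsilon_S\le3\sum_S2^{|S|}\epsilon_S$. ∎

## 5. Uncrossing families of projections

Let $(Q_S)_{S\subseteq[k]}$ be orthogonal projections on a Hilbert space, and put $P_S=1-Q_S$. Call the family *uncrossing* if:

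* **(U1)** $Q_S$ and $Q_T$ commute whenever $S\subseteq T$;
* **(U2)** $Q_SP_{S\cap T}P_{S\cup T}Q_T=0$ for all $S,T$.

The projections need not all commute. For a chain $c$ put $Q_c=\prod_{S\in c}Q_S$, with value $1$ for the empty chain.

**Lemma 9.** For an uncrossing family, the projection $\Pi$ onto $\bigcap_{S\subseteq[k]}\ker Q_S$ satisfies
$$\Pi=\sum_{\text{chains }c}(-1)^{|c|}Q_c,\qquad 1-\Pi\le\sum_{S\subseteq[k]}Q_S .$$

*Proof of the identity.* We adapt the usual sign-reversing matching for a join-contractible poset. The sum acts as the identity on the common kernel. Put
$$\mathcal E_T=\operatorname{ran}Q_T\cap\bigcap_{S\subsetneq T}\ker Q_S .$$
By (U1), $\operatorname{ran}Q_T$ lies in the closed span of $\mathcal E_T$ and the spaces $\operatorname{ran}Q_S$ with $S\subsetneq T$. By induction, the $\mathcal E_T$ span a dense subspace of $\ker\Pi$. It remains to show that the sum kills each $v\in\mathcal E_T$.

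If $S\not\supseteq T$, then $v=P_{S\cap T}Q_Tv$, so (U2) gives $Q_SP_{S\cup T}v=0$. Given a chain $c$, let $S$ be its largest member not containing $T$, and put $T_c=S\cup T$. If there is no such member, put $T_c=T$.

The set $T_c$ is comparable with every member of $c$, and adding it to $c$ or deleting it from $c$ does not change $T_c$. This pairs the chains. Each pair contributes $\pm Q_{c\setminus\{T_c\}}P_{T_c}v=0$.

*Proof of the inequality.* We induct on $k$; the case $k=0$ is trivial. For $S\subseteq[k-1]$ write $S'=S\cup\{k\}$, $\tilde P_S=P_SP_{S'}$ and $\tilde Q_S=1-\tilde P_S$. The new family has the same common kernel, and $\tilde Q_S\le Q_S+Q_{S'}$. So it suffices to show that it is uncrossing.

Let $I\subseteq U\subseteq[k-1]$. The projection $P_IP_{U'}$ commutes with every $Q_V$ for which $I\subseteq V\subseteq U'$. On its range, $Q_{I'}Q_U=0$ by (U2). Hence
$$\tilde P_I\tilde P_U=P_IP_{U'}(1-Q_{I'}-Q_U).$$
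This operator is self-adjoint, which proves (U1).

For (U2), take $S,T\subseteq[k-1]$, put $I=S\cap T$ and $U=S\cup T$, and work on the range of $P_IP_{U'}$. Since $\tilde Q_S=Q_S+P_SQ_{S'}$ and $\tilde Q_T=Q_T+Q_{T'}P_T$, it suffices to show
$$Q_\alpha(1-Q_{I'}-Q_U)Q_\beta=0\qquad(\alpha\in\{S,S'\},\ \beta\in\{T,T'\}).$$
On this range, (U2) gives $Q_SQ_{T'}=Q_{S'}Q_T=0$.

* For $(S,T')$, commute $Q_{I'}$ past $Q_{T'}$ and $Q_U$ past $Q_S$. All three terms vanish. The case $(S',T)$ is symmetric.
* For $(S,T)$, (U2) gives $Q_SP_UQ_T=0$ and $Q_SP_{S'}Q_{I'}=0$. The remaining term is $Q_SQ_{I'}Q_T=Q_SQ_{I'}Q_{S'}Q_T=0$.
* For $(S',T')$, (U2) gives $Q_{S'}P_{I'}Q_{T'}=0$ and $Q_{S'}P_SQ_U=0$. The remaining term is $Q_{S'}Q_UQ_{T'}=Q_{S'}Q_UQ_SQ_{T'}=0$. ∎

## 6. Proof of Theorem 1

### Limit projections

Consider a sequence of systems, states $\pi_{i,n}$, vectors $r_n\in\mathbb R_+^k$, and numbers $a_n>0$ with
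$$\log(2+r_{[k],n})=o(a_n).\tag{7}$$
In particular, $a_n\to\infty$. We omit the index $n$ on $r$ and $a$.

Fix a free ultrafilter $\omega$, and let $\mathcal K$ be the ultraproduct of the Hilbert–Schmidt spaces. It is the Hilbert space of bounded sequences $[u_n]$ modulo null sequences, with inner product $\lim_\omega\langle u_n,w_n\rangle$. Uniformly bounded sequences of linear maps act on $\mathcal K$.

A *frame for $S$* is a sequence of pairs $(\sigma_n,\eta_n)$ as in (3), with bounded traces. It defines maps $H_n$ and norms $d_n$. A bounded sequence $(u_n)$ is *tame* if $d_n(u_n)\le e^{o(a)}$. We note two facts.

* Every bounded sequence is tame for its *own frame* $(\operatorname{Tr}_Su_nu_n^*,\ u_n^*u_n)$.
* A frame for $S$ induces a frame for each $U\supseteq S$ by a partial trace of $\sigma_n$, and tame sequences remain tame.

Fix a frame for $S$. For $t>-1$, let $X(t)$ be the operator on $\mathcal K$ induced by $\chi(H_n-r_S-ta)$. These are positive contractions, nondecreasing in $t$, so the strong limits $X(\theta+)$ exist. Put
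$$F_n(t)=\chi(H_n-r_S-ta)-\chi(H_n+a).$$
The underlying function is $1_{[-a,\,r_S+ta]}*1_{[0,1]}$. By (7), its $\mathcal F$-norm is at most $(r_S+ta+a)^{1/2}=e^{o(a)}$. Lemma 7 now gives three properties.

* **(F1)** $F_n(t)$ has norm at most $e^{o(a)}$ for $d_n$, and for $|\cdot|_T$ and $|\cdot|^*_T$ when $T\subseteq S$.
* **(F2)** If $(u_n)$ is tame, then $|\chi(H_n+a)u_n|_S\to0$. Hence $X(t)[u_n]=[F_n(t)u_n]$, and this representative is tame.
* **(F3)** If $(u_n)$ is tame, then
$$|F_n(t)u_n|_S\le e^{(r_S+ta)/2+o(a)},\qquad |u_n-\chi(H_n-r_S-ta)u_n|_S^*\le e^{-(r_S+ta)/2+o(a)} .$$

We now define projections that do not depend on a frame. For $\theta>-1$, let $\mathcal G_S(\theta)$ be the linear space of vectors that have a representative with
$$|u_n|_S^*\le e^{-(r_S+ta)/2}\quad\text{for some }t>\theta\text{ and all large }n.$$
Let $Q_S(\theta)$ be the projection onto $\mathcal G_S(\theta)^\perp$. Put $Q_S=Q_S(0)$ and $Q_\emptyset=0$.

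**Proposition 10.** (a) For any frame for $S$, the closure of the tame vectors is invariant under $Q_S(\theta)$, and $Q_S(\theta)=X(\theta+)$ on it.

(b) $Q_T(\theta')$ and $Q_S(\theta)$ commute if $T\subseteq S$.

(c) The family $(Q_S)$ is uncrossing.

*Proof.* (a) Let $u$ be tame. By (F3), $u-X(t)u\in\mathcal G_S(\theta)$ for $t>\theta$. By (F2), (F3) and the duality of the norms, each $g\in\mathcal G_S(\theta)$ is orthogonal to $X(t)u$ once $t$ is close enough to $\theta$. Letting $t\downarrow\theta$ gives $X(\theta+)u=Q_S(\theta)u$. Invariance follows from (F2), and both statements extend to the closure.

(b) Take $u\in\mathcal G_T(\theta')$, a representative as in the definition, and its own frame for $S$. By (F1) and (F2), $X(t)u\in\mathcal G_T(\theta')$. By (a), the self-adjoint operator $Q_S(\theta)$ preserves the closure of $\mathcal G_T(\theta')$. It therefore commutes with $Q_T(\theta')$.

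(c) Condition (U1) follows from (b), and (U2) is trivial for comparable sets. Let $S,T$ be incomparable, and put $I=S\cap T$ and $U=S\cup T$. Fix $t>0$. Superscripts below indicate the set to which a frame belongs.

Take any $u=[u_n]$, with its own frame for $S$ and the induced frame for $U$. Put $u_n'=F_n^S(t)u_n$ and
$$y_n=u_n'-\chi(H^U_n-r_U-3ta)u_n'=u_n'-F_n^U(3t)u_n'-\chi(H_n^U+a)u_n' .$$
By (F1)–(F3) and the inequality $|\cdot|_S\le|\cdot|_U$,
$$|y_n|_S\le e^{(r_S+ta)/2+o(a)},\qquad|y_n|_U^*\le e^{-(r_U+3ta)/2+o(a)} .$$

Take $w=[w_n]\in\mathcal G_I(0)$, represented as in the definition. If $I=\emptyset$, take any $w$. Using its own frame for $T$, put $z_n=F_n^T(t)w_n$. Then
$$|z_n|_T\le e^{(r_T+ta)/2+o(a)},\qquad|z_n|_I^*\le e^{-r_I/2+o(a)} .$$

Since $r_S+r_T=r_I+r_U$, Lemma 6 gives $|\langle y_n,z_n\rangle|^2\le e^{-ta/2+o(a)}\to0$. That is,
$$\big\langle(1-X^U(3t))X^S(t)u,\ X^T(t)w\big\rangle=0 .$$
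Let $t\downarrow0$. The vector $Q_Su$ lies in the closure of the tame vectors for the induced frame, so (a) gives $\langle P_UQ_Su,Q_Tw\rangle=0$. The allowed $w$ are dense in $\operatorname{ran}P_I$, which proves (U2). ∎

### Conclusion of the proof

Both (1) and (2) become weaker as $C$ grows. If the theorem is false, one of them therefore fails for every $C$. Choose a counterexample to it with $C=n$ for each $n$. Then (7) holds.

Let $\psi=[\sqrt{\rho_n}]$, let $\Pi$ be the projection of Lemma 9, and write $\phi=\Pi\psi=[\phi_n]$. Call $(\operatorname{Tr}_S\rho_n,\rho_n)$ the *standard frame* for $S$. It is the own frame of $(\sqrt{\rho_n})$.

*Achievability.* Use the own frame of $(\phi_n)$ for $S$. By the polar decomposition of $\phi_n$,
$$\epsilon_S(\phi_n\phi_n^*)=\langle\phi_n,N_S(N_S+e^{H_n})^{-1}\phi_n\rangle .$$
For $t>0$ we have $N_S/(N_S+e^h)\le\chi(h-r_S-ta)+e^{-ta}$. Hence
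$$\lim_\omega\epsilon_S(\phi_n\phi_n^*)\le\langle\phi,X(0+)\phi\rangle=\langle\phi,Q_S\phi\rangle=0 .$$
By Proposition 8, there are POVMs whose error on $\phi_n\phi_n^*$ tends to $0$ along $\omega$.

Let $\Lambda_n$ be their tests from Lemma 5(a). Left multiplication by $\Lambda_n$ induces a positive contraction $\Lambda$ on $\mathcal K$ with $\langle\phi,(1-\Lambda)\phi\rangle=0$, so $\Lambda\phi=\phi$. Since $\psi-\phi\perp\phi$, we get $\langle\psi,\Lambda\psi\rangle\ge\|\phi\|^2$. Using the same POVMs on $\rho_n$ gives
$$\lim_\omega P_e\le1-\|\phi\|^2\le\sum_S\langle\psi,Q_S\psi\rangle\le\sum_S\lim_\omega\Pr[\imath_S\le r_S+a].\tag{8}$$
The second step is Lemma 9, and the third is Proposition 10(a) in the standard frame. This rules out the failure of (2).

Suppose instead that (1) fails. Its left side is bounded in terms of $k$, so $\Pr[|\imath_S-r_S|\le a]=O(1/n)$ for every $S$. By Proposition 10(a),
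$$Q_S\psi=Q_S^-\psi,\qquad\text{where }Q_S^-=Q_S(-\tfrac12).\tag{9}$$

*Converse.* Now let $\Lambda_n$ come from optimal POVMs for $\rho_n$, and let $\Lambda$ be the induced operator. Lemma 5(a) gives $\langle u_n,\Lambda_nu_n\rangle\le e^{-r_S}|u_n|_S^2$. By (F2) and (F3), $\Lambda X(t)u=0$ for tame $u$ and $-1<t<0$. Every vector is tame for some frame, so $\Lambda Q_S^-=0$.

If $S\in c$, then (9) and Proposition 10(b) show that $Q_c\psi\in\operatorname{ran}Q_S^-$. The identity in Lemma 9 now gives $\Lambda(\psi-\phi)=0$. Hence $\langle\psi,\Lambda\psi\rangle\le\|\phi\|^2$. Together with (8), this yields
$$\lim_\omega P_e=1-\|\phi\|^2=\sum_{c\ne\emptyset}(-1)^{|c|-1}\|Q_c\psi\|^2.\tag{10}$$

*Identification of the terms.* Work in the standard frames, and let $\hat Q_S$ be induced by $1_{(-\infty,r_S]}(H_{S,n})$. For a chain $S_1\subsetneq\dots\subsetneq S_l$ and $1\le j\le l$, put $u=Q_{S_{j-1}}\cdots Q_{S_1}\psi$ and $S=S_j$.

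Standard frames induce standard frames. So, by Proposition 10(a) and induction, $u$ lies in the closure of the tame vectors for $S$. By (9) and Proposition 10(b), $Q_Su=Q_S^-u$. This means $X(0+)u=X(-\frac12+)u$. Since
$$0\le X(0+)-\hat Q_S\le X(0+)-X(-\tfrac12+),$$
it follows that $\hat Q_Su=Q_Su$.

Thus $Q_c\psi=\hat Q_{S_l}\cdots\hat Q_{S_1}\psi$, and (4) gives $\|Q_c\psi\|^2=\lim_\omega q_c$. By (10), $\lim_\omega(P_e-J)=0$. This contradicts the failure of (1). ∎

## 7. Proof of Theorem 2

*Step 1: the meaning of $\mathbf J$.* Apply (1) to the senders with $R_i>0$. Counting the other senders' registers as part of $B$ does not change $P_e$. For each relevant $S$ and any $a_n=O(\log n)$, Fubini's theorem gives
$$\int_0^1\Pr\big[|\imath_{S,n}-n\theta R_S|\le a_n\big]\,d\theta\le\frac{2a_n}{nR_S}\to0 .$$
Since $\delta$ in (1) is arbitrary, $\int_0^1|P_{e,n}(n\theta R)-J_n(n\theta R)|\,d\theta\to0$. By the monotonicity of $P_e$ and the reverse Fatou lemma, the limit defining $\mathbf J$ exists and
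$$\mathbf J(R)=\sup_{0<\theta<1}\limsup_nP_{e,n}(n\theta R).\tag{11}$$

*Step 2: a criterion.* We claim that $\mathbf J(R)\le\varepsilon$ if and only if, for every $\delta>0$, there are tests $\Lambda_n$ with
$$\limsup_n\operatorname{Tr}\rho_n(1-\Lambda_n)\le\varepsilon,\qquad\operatorname{Tr}\tau_{S,n}\Lambda_n\le e^{-n(R_S-\delta)}\ \text{ for all }S\text{ and large }n.\tag{12}$$
For "only if", apply Lemma 5(a) at rates $\theta R$ with $(1-\theta)R_{[k]}\le\delta$. These tests satisfy the second bound with *any* state $\pi_{S,n}\otimes\sigma$ in place of $\tau_{S,n}$.

For "if", fix $\theta<1$. Then $N_S\le e^{n\theta R_S}$, and $N_S=0$ when $R_S=0$. Choose $\delta<(1-\theta)R_S$ for all $S$ with $R_S>0$. Apply Lemma 5(b), let $n\to\infty$, and then let $\gamma\downarrow0$.

*Step 3: the capacity region.* If $\mathbf J(R)\le\varepsilon$, then (11) gives $\theta R\in\mathcal C(\varepsilon)$ for all $\theta<1$. The region is closed by the usual diagonal argument, so $R\in\mathcal C(\varepsilon)$.

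Conversely, take a sequence of codes achieving $R$, with decoders $Y$.

* In the cq model, use the induced product input distribution and $\Lambda=\sum_x|x\rangle\langle x|\otimes\sum_m\Pr(m|x)Y_m$.
* In the assisted model, let $A_i$ consist of a copy of message $i$ and the receiver's share of sender $i$'s entanglement. Let $\varphi_i$ be its joint state with the channel input, and let $\Lambda=\sum_m|m\rangle\langle m|\otimes Y_m$.

In both cases $\operatorname{Tr}\rho\Lambda$ is the success probability. Also $\operatorname{Tr}\tau_S\Lambda=M_{[k]}^{-1}\sum_m\operatorname{Tr}Y_m\xi_{m_{S^c}}$ for states $\xi_{m_{S^c}}$ that do not depend on $m_S$. This is at most $1/M_S$, so (12) holds.

*Step 4: fixed inputs.* We use the Neyman–Pearson inequalities, valid for $\Sigma\ge0$ and any test $\Lambda$:
$$\operatorname{Tr}\rho\{\rho\le\Sigma\}\le\operatorname{Tr}\rho(1-\Lambda)+\operatorname{Tr}\Sigma\Lambda,\qquad\operatorname{Tr}\Sigma\{\rho>\Sigma\}\le1.\tag{13}$$
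If $\mathbf J(R)\le\varepsilon$, insert the tests of Step 2 into (13) at the rates $R_i-2\delta$. Letting $\delta\downarrow0$ shows that $R\in\mathcal Q_\varepsilon(\sigma)$ for every $\sigma$.

If $R\in\mathcal Q_\varepsilon(\sigma^W)$, choose $R'$ in the set whose closure defines it, with $\sum_i|R_i-R_i'|\le\delta$. The tests $\{\rho_n>\sum_Se^{nR'_S}\tau_{S,n}\}$ satisfy (12). This proves that the three regions are equal.

If $\mathbf J(R)=0$, then (12) and (13) give $\underline I_S\ge R_S-2\delta$ for every $\delta>0$.

Conversely, suppose $R_S\le\underline I_S$ for all $S$, and fix $\theta<1$. For each $S$ with $R_S>0$, there is $t_S>\theta R_S$ such that $\Lambda_{S,n}=\{\rho_n>e^{nt_S}\tau_{S,n}\}$ satisfies $\operatorname{Tr}\rho_n\Lambda_{S,n}\to1$. By (13), $N_S\operatorname{Tr}\tau_{S,n}\Lambda_{S,n}\to0$. For the other $S$ we have $N_S=0$ and take $\Lambda_{S,n}=1$. Theorem 4(i) gives $P_{e,n}(n\theta R)\to0$, so $\mathbf J(R)=0$. ∎

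## 8. Proof of Theorem 3

The variable $\imath_{S,n}$ is a sum of $n$ independent copies of $\imath_S$, which has mean $I_S$ and variance $V_{SS}$. By the central limit theorem for $S\in\mathcal T$, and the law of large numbers otherwise, the probabilities in (1) tend to zero. It remains to compute $\lim J_n(r_n)$.

*Covariances along a chain are real.* We have $H_S\sqrt\rho=\ell_S\sqrt\rho$. Let $S\subseteq T$ and $\sigma=\operatorname{Tr}_S\rho$. Commutators with $\log\rho$ have zero expectation, and $\log\pi_S$ commutes with the remaining terms. Hence
$$\operatorname{Tr}\rho[\ell_S,\ell_T]=\operatorname{Tr}\sigma\big[\log\sigma,\ \log\pi_{T\setminus S}+\log\operatorname{Tr}_T\rho\big]=0 .$$
So $\langle(H_S-I_S)\sqrt\rho,(H_T-I_T)\sqrt\rho\rangle=V_{ST}$ for comparable $S,T$.

*A central limit theorem along chains.* We use the standard characteristic-function argument (compare [8]). Put $\psi_n=(\sqrt\rho)^{\otimes n}$ and $\tilde H_S=n^{-1/2}\sum_{j=1}^n(H_S^{(j)}-I_S)$, where $H_S^{(j)}$ acts on the $j$-th factor. For members $S_1,\dots,S_p$ of a chain, in any order and with repetitions allowed,
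$$\Big\langle\psi_n,\prod_je^{it_j\tilde H_{S_j}}\psi_n\Big\rangle=\Big(1-\frac1{2n}\sum_{j,j'}t_jt_{j'}V_{S_jS_{j'}}+O(n^{-3/2})\Big)^n\to\mathbb E\,e^{i\sum_jt_jZ_{S_j}} .$$
By dominated convergence, for $f_j\in\mathcal F$,
$$\|f_l(\tilde H_{S_l})\cdots f_1(\tilde H_{S_1})\psi_n\|_2^2\to\mathbb E\prod_j|f_j(Z_{S_j})|^2.\tag{14}$$

On the supports occurring in (4), $H_{S,n}=nI_S+\sqrt n\tilde H_S$. So $q_c(r_n)$ is the left side of (14) with $f_j$ the indicator of $(-\infty,(r_{S_j,n}-nI_{S_j})/\sqrt n]$. These thresholds tend to $z_S=L_S$ for $S\in\mathcal T$, and to $z_S=-\infty$ otherwise. In neither case is $z_S$ an atom of $Z_S$.

Given $\eta>0$, we can therefore choose continuous piecewise linear functions $g_j,h_j$ with values in $[0,1]$ such that:

* $g_j$ and $1-h_j$ have compact support, so $g_j,h_j\in\mathcal F$;
* $|f_j-g_j|\le h_j$ for all large $n$;
* $\mathbb E\,h_j(Z_{S_j})^2\le\eta^2$.

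Replace $f_1,f_2,\dots$ by $g_1,g_2,\dots$ in this order. The $j$-th replacement changes the vector by at most
$$\|h_j(\tilde H_{S_j})\,g_{j-1}(\tilde H_{S_{j-1}})\cdots g_1(\tilde H_{S_1})\psi_n\|_2,$$
whose limit is at most $\eta$ by (14). Letting $\eta\downarrow0$ gives
$$q_c(r_n)\to\Pr[Z_S\le z_S\text{ for all }S\in c].$$

*The Gaussian events are uncrossing.* Let $S,T\in\mathcal T$, with $X,Y,D$ as in Lemma 6. Then
$$0\le I(X:Y|D)=I_S+I_T-I_{S\cap T}-I_{S\cup T}\le R_S+R_T-R_{S\cap T}-R_{S\cup T}=0 .$$
Thus $S\cup T\in\mathcal T$ and $S\cap T\in\mathcal T\cup\{\emptyset\}$, and strong subadditivity is saturated.

By [11], saturation implies $\rho_{XYD}=\bigoplus_jp_j\,\rho_{XD_j^L}\otimes\rho_{D_j^RY}$ for a decomposition $D=\bigoplus_jD_j^L\otimes D_j^R$. It follows that $\log\rho_{XYD}+\log\rho_D-\log\rho_{XD}-\log\rho_{YD}$ vanishes on the support of $\rho_{XYD}$. Hence $(\ell_S+\ell_T-\ell_{S\cap T}-\ell_{S\cup T})\sqrt\rho=0$. With $Z_\emptyset=0$, this gives
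$$Z_S+Z_T=Z_{S\cap T}+Z_{S\cup T}\quad\text{almost surely}.$$

The same identity holds for $L$. Therefore the indicators of the events $\{Z_S\le z_S\}$ for $S\ne\emptyset$, together with $Q_\emptyset=0$, form an uncrossing family on $L^2$ of the Gaussian measure. By Lemma 9, $\lim J_n(r_n)$ is the probability of their union. ∎

## 9. Gallager's bound: proof of Theorem 4(ii)

For operators $X_m\ge0$, write $\mathsf e(X_m)=\min_Y\sum_m\operatorname{Tr}X_m(1-Y_m)$. This quantity is monotone in each $X_m$. The next lemma combines decoders for the spectral layers of a family. It treats larger eigenvalues first, as in Li's work on the multiple Chernoff bound [13].

**Lemma 11.** If $\Pi_m^1\le\dots\le\Pi_m^p$ are projections for each $m$, then
$$\mathsf e\Big(\sum_j12^{-j}\Pi_m^j\Big)\le20\sum_j12^{-j}\,\mathsf e(\Pi_m^j).$$

*Proof.* Put $e_j=\mathsf e(\Pi_m^j)$, $\mathcal V_j=\bigoplus_m\operatorname{ran}\Pi_m^j$ and $\mathcal V_0=0$. Define $X$ on $\mathcal V_p$ by $X(\xi_m)_m=\sum_m\xi_m$. Embed the output space in a space of dimension at least $\dim\mathcal V_p$.

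Let $Y$ be optimal for layer $j$. The map $K(\xi_m)_m=\sum_mY_m^{1/2}\xi_m$ is a contraction on $\mathcal V_j$. Hence
$$\|X|_{\mathcal V_j}\|_1\ge\operatorname{Tr}K^*X|_{\mathcal V_j}=\sum_m\operatorname{Tr}\Pi_m^jY_m^{1/2}\ge\dim\mathcal V_j-e_j .$$
Since $\|X|_{\mathcal V_j}\|_2^2=\dim\mathcal V_j$, an isometric polar factor $U_j$ of $X|_{\mathcal V_j}$ satisfies $\|X|_{\mathcal V_j}-U_j\|_2^2\le2e_j$.

We construct isometries $V_j$ on $\mathcal V_j$, each extending the previous one, and put $\delta_j=\|X|_{\mathcal V_j}-V_j\|_2$. Let $\mathcal E=\mathcal V_j\ominus\mathcal V_{j-1}$ and $P=V_{j-1}V_{j-1}^*$. On $\mathcal E$, let $V_j$ be an isometric polar factor of the contraction $O=(1-P)U_j|_{\mathcal E}$, with range in $\ker P$. Then
$$\|(V_j-U_j)|_{\mathcal E}\|_2^2=2\dim\mathcal E-2\|O\|_1\le2\dim\mathcal E-2\|O\|_2^2=2\|V_{j-1}^*U_j|_{\mathcal E}\|_2^2 .$$
This is at most $2\|V_{j-1}-U_j|_{\mathcal V_{j-1}}\|_2^2$, because $U_j\mathcal V_{j-1}\perp U_j\mathcal E$.

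Let $\alpha$ and $\beta$ be the Hilbert–Schmidt norms of $X-U_j$ on $\mathcal V_{j-1}$ and on $\mathcal E$. Then $\alpha^2+\beta^2\le2e_j$, and by Cauchy–Schwarz,
$$\delta_j^2\le\delta_{j-1}^2+(\beta+\sqrt2\alpha+\sqrt2\delta_{j-1})^2\le6\delta_{j-1}^2+10e_j .$$
Summing with weights $12^{-j}$ gives $\sum_j12^{-j}\delta_j^2\le20\sum_j12^{-j}e_j$.

Finally, measure the mutually orthogonal subspaces obtained by applying $V_p$ to the summands of $\mathcal V_p$. For a unit vector $\xi$ in the $m$-th summand, the error is at most $\|X\xi-V_p\xi\|^2$. So the total error on layer $j$ is at most $\delta_j^2$. Compress this measurement to the original output space and complete it arbitrarily. ∎

To prove Theorem 4(ii), let $\Pi_x^j=\{W_x>12^{-j}\}$ for $1\le j\le p$, where $12^{-p}$ is below all nonzero eigenvalues of all $W_x$. Then $W_x\le12\sum_j12^{-j}\Pi_x^j$.

Let $\rho^{(j)}$ be the cq operator obtained from $\rho$ by replacing $W_x$ with $\Pi_x^j$, and put $\bar\Pi^j=\mathbb E_{x_S}\Pi_x^j$. Apply Lemma 11 to each codebook and average. Proposition 8 then gives
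$$\operatorname{err}(\rho,M)\le240\sum_j12^{-j}\operatorname{err}(\rho^{(j)},M)\le720\sum_S2^{|S|}\sum_j12^{-j}\epsilon_S(\rho^{(j)}).$$

Fix $S$ and $s\in[0,1]$, and put $\alpha=1/(1+s)$. By (5), $\epsilon_S(\rho^{(j)})\le M_S^s\,\mathbb E_{x_{S^c}}\operatorname{Tr}(\bar\Pi^j)^{1+s}$. A geometric series gives $\sum_j12^{-j\alpha}\Pi_x^j\le W_x^\alpha/(1-12^{-\alpha})$. The function $X\mapsto\operatorname{Tr}X^{1+s}$ is monotone and superadditive on positive operators (McCarthy's inequality). Therefore
$$\sum_j12^{-j}\operatorname{Tr}(\bar\Pi^j)^{1+s}\le\operatorname{Tr}\Big(\sum_j12^{-j\alpha}\bar\Pi^j\Big)^{1+s}\le\frac{\operatorname{Tr}(\mathbb E_{x_S}W_x^\alpha)^{1+s}}{(1-12^{-1/2})^2}.$$
The denominator exceeds $\frac12$. Optimizing $s$ separately for each $S$ proves the bound. ∎
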